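\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\df}{def}

\title{Latin Arrays with Few Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
A Latin array of order $n$ is an $n\times n$ array in which no symbol is repeated in a row or column. Montgomery showed that for large $n$, any such array with at least $250n$ symbols has a transversal. We prove that $n+1$ symbols already force at least
\[
\left((1-o(1))\frac{n}{e^2}\right)^n
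\]
transversals, unless the array belongs to a family of order $2^k-2$ found by Akbari and Alipour. This determines the number of symbols that forces a transversal for every large even $n$, and disproves their conjecture that this number exceeds $n$ by an unbounded amount. The proof attaches an abelian group to the array, and then chooses the omitted symbols so that they have the correct sum.
\end{abstract}

\section{Introduction}

A \emph{Latin array} is an array in which no symbol appears twice in a row or in a column. An $n\times n$ Latin array has at least $n$ symbols, and it is a Latin square when it has exactly $n$. A \emph{transversal} is a choice of one cell from each row, no two sharing a column or a symbol.

The largest possible number of transversals in a Latin square of order $n$ is
\[
T(n)=\left((1+o(1))\frac{n}{e^2}\right)^n ,
\]
by results of Taranenko~\cite{Taranenko} and of Glebov and Luria~\cite{GlebovLuria}. Some Latin squares have far fewer. Cyclic squares of even order have none. For odd orders, Dai, Divoux and Kelly~\cite{DDK} found squares with exponentially fewer than $T(n)$ transversals, and Luria~\cite{Luria} constructed squares with at most $((1+o(1))2n/(3e^2))^n$. In each case the loss comes from an identity for the sum of the symbols of a transversal.

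It is natural to ask whether such obstructions survive when there are more than $n$ symbols. Akbari and Alipour~\cite{AA} defined $\ell(n)$ to be the least integer $\ell\geq n$ such that every Latin array of order $n$ with at least $\ell$ symbols has a transversal, and they gave the following example. Take the addition table of $\Z_2^k$, where $k\geq3$, and delete two rows $a_1,a_2$ and two columns $b_1,b_2$ with
\[
a_1+a_2=b_1+b_2 .
\]
The remaining array has order $n=2^k-2$ and $n+2$ symbols. The two symbols omitted by a transversal would have sum zero, and so would be equal. Hence there is no transversal. We call an array \emph{exceptional} if it has this form, up to the names of its rows, columns and symbols.

Akbari and Alipour conjectured that $\ell(n)\leq n^2/2$ for $n\geq 3$, and also that $\ell(n)-n$ is unbounded. After the first bounds in~\cite{BaratNagy,BHWWW}, the first conjecture was proved for large $n$ by Keevash and Yepremyan~\cite{KY} and by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} then obtained $\ell(n)=O(n\log n/\log\log n)$. The best previous bound is
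\[
\ell(n)\leq 250n
\]
for large $n$. It is due to Montgomery~\cite{Montgomery}, and accompanies his proof that every large Latin square has a partial transversal with $n-1$ cells. He raised the possibility that $n+1$ symbols suffice. For subarrays of group tables the answer was known: M\"uyesser and Pokrovskiy~\cite{MP} showed that a large one with no transversal is either a Latin square or exceptional.

In this paper we prove the same classification for all large Latin arrays, together with an asymptotically optimal count. Apart from the exceptional arrays, one extra symbol removes both the parity obstruction and the exponential losses of~\cite{DDK,Luria}.

The main case is that of an array in which almost every cell carries a symbol appearing almost $n$ times. We label most rows, columns and symbols by elements of a finite abelian group, so that the only obstruction to completing a small partial transversal is the sum of the remaining labels. A spare symbol corrects this sum if some symbol has the required label. Some labels may be missing, and the last part of the proof moves symbols to new cells until every label is available.

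The search for an approximate group structure goes back to~\cite{Montgomery}, and absorbers for zero-sum sets to~\cite{MP}. Our absorbers are built differently, from Janzer's method of counting closed walks~\cite{Janzer} and Montgomery's robustly matchable graphs~\cite{MontgomeryTrees}. The proof does not use the results of~\cite{Montgomery} or~\cite{MP}.

\begin{theorem}\label{thm:main}
As $n\to\infty$, every Latin array of order $n$ which has more than $n$ symbols and is not exceptional has at least
\[
\left((1-o(1))\frac{n}{e^2}\right)^n
\]
transversals.
\end{theorem}

The constant $e^2$ is best possible. If one cell of a cyclic square of odd order is given a new symbol, the sum identity shows that the set of transversals does not change, so there are at most $T(n)$ of them.

\begin{corollary}\label{cor:main}
For all sufficiently large $n$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
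\item If $n+2$ is a power of two, then $\ell(n)=n+3$. Otherwise $\ell(n)\leq n+1$, with equality when $n$ is even.
\item Every $(n-1)\times n$ Latin array has a transversal.
\end{enumerate}
\end{corollary}

Part (a) follows from the theorem and the examples above, and disproves the second conjecture of Akbari and Alipour. Part (b) follows by appending a row of $n$ new symbols. It confirms a conjecture of Best, Pula and Wanless~\cite{BPW} for large $n$, and contains Montgomery's theorem on partial transversals. We do not settle Ryser's conjecture that Latin squares of odd order have transversals. For large odd $n$, it is exactly the question of whether $\ell(n)$ equals $n$ or $n+1$.

\section{Large matchings}

Suppose that Theorem~\ref{thm:main} is false. Then there are a constant $c_0>0$ and a sequence of non-exceptional Latin arrays $A$, with $n\to\infty$, each having more than $n$ symbols and fewer than $((1-c_0)n/e^2)^n$ transversals. Asymptotic notation refers to this sequence. We say \emph{many} for ``at least $((1-o(1))n/e^2)^n$''. Thus $A$ does not have many transversals.

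We regard $A$ as a $3$-partite hypergraph whose vertices are the rows, columns and symbols, and whose edges are the cells. Rows and columns are called \emph{lines}. A set of vertices is \emph{balanced} if it meets the three parts equally.

Two observations are used throughout. First, two vertices lie in at most one cell, so forbidding $f$ other vertices rules out at most $f$ cells through a given vertex. This justifies all our greedy choices. Second, if many matchings can each be turned into a transversal by changing $n^{1-\Omega(1)}$ cells, then there are many transversals, since each arises only $e^{o(n)}$ times.

Our source of matchings is the following lemma. The process in its proof is modelled on the online matching algorithm of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}.

\begin{lemma}[Counting]\label{lem:count}
Fix $0<\kappa\leq1/10$ and put $\varepsilon=n^{-\kappa}$. Give weights $0\leq w_e\leq(1+O(\varepsilon))/n$ to the cells in $N=n-O(\varepsilon n)$ rows of $A$. Suppose that each of these rows has weight $1+O(n^{-1/4})$, and each column and symbol has weight at most $1+O(n^{-1/4})$. Then there are many matchings consisting of $N-O(n^{0.9})$ cells of positive weight.
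\end{lemma}

\begin{proof}
Put $p=n^{-1/10}$ and multiply all weights by $1-2p$. Number the rows $1,\dots,N$ and process them in order. Each column or symbol $v$ has a variable $x_v$, initially $1$. In row $i$ we choose at most one cell, taking $e=\{i,c,s\}$ with probability $\pi_e=w_ex_cx_s$. For each such $e$, we then set $x_c$ and $x_s$ to zero if $e$ was chosen, and divide both by $1-\pi_e$ otherwise. The chosen cells form a matching.

We follow the sums
\[
S_i=\sum_{e=\{i,c,s\}}w_ex_cx_s,
\qquad
S_{v,j}=\sum_{e=\{i,v,v'\},\ i\leq j}w_ex_{v'},
\]
where each term is frozen just before its row is processed. The process fails, and stops, if one of these sums moves by more than $n^{-1/4}$. Dividing $x_v$ by $1-\pi_e$ decreases $1/x_v$ by $w_ex_{v'}$. Hence, when row $i$ is reached, either $x_v=0$ or
\begin{equation}\label{eq:x}
1/x_v=1-S_{v,i-1}\geq\max\{p,\ 1-i/n-O(\varepsilon)\}.
\end{equation}
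So $\pi_e=O(n^{-0.8})$. Also $1-3p\leq S_i\leq1$, so the step is well defined.

Each $x_v$ is a martingale. The column and symbol of a cell in a later row cannot lie in the same cell of the current row. One step therefore multiplies their product $x_cx_s$, in expectation, by a factor
\[
\frac{1-\pi-\pi'}{(1-\pi)(1-\pi')}=1-O(n^{-1.6}).
\]
Thus every sum has total drift $O(n^{-0.6})$. In one step at most two of its terms vanish, and the others are multiplied by $1+O(n^{-0.8})$, so the sum changes by $O(n^{-0.8})$. By Azuma's inequality and a union bound, the process fails with probability $o(1)$.

The expected number of rows in which nothing is chosen is at most $3pn$. So with probability at least $1/2$, the process succeeds and chooses at least $N-10pn$ cells. By~\eqref{eq:x}, any one such outcome $M$ has probability at most
\[
\left(\frac{1+O(\varepsilon)}n\right)^{|M|}\prod_{i=1}^n\max\{p,\ 1-i/n-O(\varepsilon)\}^{-2}
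=\left((1+o(1))\frac{e^2}{n}\right)^n. \qedhere
\]
\end{proof}

Put $\beta=n^{-0.01}$. A symbol is \emph{heavy} if it appears at least $(1-\beta)n$ times, and \emph{light} otherwise. A cell is light if its symbol is light. The next lemma is a counting version of a result in~\cite{MPS}. As in~\cite{KPSY}, we finish with augmenting paths.

\begin{lemma}\label{lem:far}
The array $A$ has at most $\beta n^2$ light cells.
\end{lemma}

\begin{proof}
Let $a_r$, $a_c$ and $a$ be the proportions of light cells in row $r$, in column $c$ and in $A$. Suppose that $a>\beta$. For $e=\{r,c,s\}$ put
\[
w_e=\frac1n\left(1+\frac\beta4\big(\1_{\{s\text{ light}\}}-a_r-a_c+a\big)\right).
\]
Every line has weight $1$. A light symbol has weight at most $(1-\beta)(1+\beta/2)$. A heavy symbol with $\gamma n$ cells has weight at most
\[
\gamma+\frac\beta4\big(\gamma a-2a+2(1-\gamma)\big)\leq1-\frac{\beta a}4 .
\]
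So all symbols have weight at most $1-2p$, where $p=\beta^2/8$.

Reserve each symbol independently with probability $p$. By Azuma's inequality we may assume that every line has $pn+O(n^{0.6})$ reserved cells, of total weight $p+O(n^{-0.4})$, and that any two rows both have reserved cells in $p^2n+O(n^{0.6})$ columns. By the Cauchy--Schwarz inequality, any set $X$ of rows and any set $Y$ of columns then span $p|X||Y|+O(n^{1.8})$ reserved cells. Lemma~\ref{lem:count}, with weights $w_e/(1-p)$ on the unreserved cells, gives many matchings with $n-O(n^{0.9})$ cells and no reserved symbol.

We enlarge such a matching one cell at a time. Let $r$ and $c$ be an uncovered row and column. At every stage only $O(n^{0.9})$ reserved symbols are in use. Hence the matching has at least $pn/2$ cells $(r_1,c_1)$ for which $(r,c_1)$ has an unused reserved symbol, and at least $pn/2$ cells $(r_2,c_2)$ for which $(r_2,c)$ has one. For $\Omega(p^3n^2)=\Omega(n^{1.94})$ pairs of such cells, $(r_1,c_2)$ is reserved as well. We discard the $O(n^{1.9})$ pairs for which its symbol is in use, the two cells coincide, or two of the three new symbols agree. For any other pair, replace the two cells by $(r,c_1)$, $(r_1,c_2)$ and $(r_2,c)$. This gives many transversals, a contradiction.
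\end{proof}

Let $h$ be the number of heavy symbols, so that $h=n+O(\beta n)$. The \emph{surplus} of a matching $M$ is
\[
\sigma(M)=h-n+|\{\text{light cells of }M\}|.
\]
It is the number of uncovered heavy symbols minus the number of uncovered rows. The next lemma is the only place where we use the extra symbol directly.

\begin{lemma}\label{lem:light}
There is a matching $M_0$ of $O(\beta n)$ light cells with $\sigma(M_0)\geq1$.
\end{lemma}

\begin{proof}
We may assume that $t=n-h\geq0$, and we need a matching of $t+1$ light cells. There are at least $t+1$ light symbols, and every line contains at least $t$ of them. Call a light symbol \emph{rare} if it has at most $2t$ cells. Light symbols that are not rare can be added greedily at the end. So we may assume that there are $t-u$ of them, where $u\geq0$, and we need a matching of $u+1$ rare cells. If $u=0$, any rare cell will do.

Let $u\geq1$, and suppose that a largest matching of rare cells has $k\leq u$ cells. Call a rare cell \emph{fresh} if its symbol is not in this matching. Every line has at least $u$ rare cells, so the uncovered rows contain at least $u(n-k)-2tk\geq u(n-3t)$ fresh cells. These all lie in the $k$ covered columns. Since $t=o(n)$, more than $u/2$ covered columns contain at least $n/2$ of them. The same holds with rows and columns exchanged. Hence some cell of the matching has both such a row and such a column, and it can be replaced by two fresh cells. This is a contradiction.
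\end{proof}

\section{The lattice of edges}

Let $G$ be the hypergraph induced on the heavy symbols and on those lines which miss $M_0$ and contain at most $n/100$ light cells. Its parts have size $n+O(\beta n)$, and its minimum degree is at least $0.98n$. The \emph{defect} of a subhypergraph $H\subseteq G$ is
\[
\df(H)=|V(G)\setminus V(H)|+\frac{100}{n}\,\big|E(G[V(H)])\setminus E(H)\big|.
\]
All but $O((\df(H)+\beta n)n)$ cells of $A$ are edges of $H$. Call $H$ \emph{dense} if $\df(H)\leq n^{0.999}$ and its minimum degree is at least $0.95n$.

Deleting a vertex that lies in more than $n/100$ edges of $E(G[V(H)])\setminus E(H)$ decreases the defect. Repeating this, we see that every $H$ of defect at most $n^{0.999}$ contains a dense subhypergraph of no larger defect. We refer to this as \emph{pruning}.

\begin{lemma}\label{lem:almost}
Let $H$ be dense, let $W\subseteq V(H)$ be balanced, and let $B\subseteq W$. If $|V(H)\setminus W|+|B|=O(n^{0.999})$, then $H[W]$ has many matchings that cover $B$ and all but $O(n^{0.9})$ vertices of $W$.
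\end{lemma}

\begin{proof}
Put $\varepsilon=n^{-0.0005}$. Only $O(\varepsilon n)$ vertices have degree less than $(1-\varepsilon)n$ in $H[W]$. Cover these and $B$ greedily. What remains has three parts of the same size $N=n-O(\varepsilon n)$, and all its degrees are $(1-O(\varepsilon))N$.

Give every remaining edge weight $1/N$. Let $f(v)$ be $1$ minus the weight at $v$. The mean $\bar f$ of $f$ is the same on the three parts. Adding $(f(r)+f(c)+f(s)-2\bar f)/N$ to each edge $\{r,c,s\}$ changes the weight at $v$ by $f(v)+O(\varepsilon\max|f|)$. Iterating, we converge to weights $(1+O(\varepsilon))/n$ with total $1$ at every vertex. Now apply Lemma~\ref{lem:count}.
\end{proof}

Identify sets of vertices with their indicator vectors in $\Z^{V(H)}$. A vector is balanced if its coordinate sums on the three parts are equal. Let $\Lambda(H)$ be the lattice generated by the edges, and put
\[
\Gamma(H)=\{\text{balanced vectors}\}/\Lambda(H).
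\]
Write $|z|$ for the $\ell^1$-norm of $z$. Write $\|z\|$ for the least number of terms in an expression of $z$ as a signed sum of edges of $H$, with $\|z\|=\infty$ if $z\notin\Lambda(H)$.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $H$ be dense and $z\in\Z^{V(H)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z$ is balanced, then each part contains at least $0.8n$ pairs $(w,w')$, with distinct first entries and distinct second entries, such that $\|z-(w'-w)\|=O(|z|+1)$.
\item If $z$ becomes balanced on subtracting a row and a column, then at least $n/2$ pairs $(r,c)$ of a row and a column satisfy $\|z-r-c\|=O(|z|+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices $v,v'$ in one part have at least $0.8n$ common neighbours $x$ in either other part. If $\{v,x,w\}$ and $\{v',x,w'\}$ are edges, then $\|(v-v')-(w'-w)\|\leq2$. Using this once or twice proves (a) for $z=v-v'$.

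Given two such differences, we can therefore replace them by $w'-w$ and $w''-w'$ with the same $w'$. Their sum is again a single difference. After subtracting a multiple of one edge, a balanced $z$ is a sum of $O(|z|)$ differences, and (a) follows.

For (b), fix an edge $\{r_0,c_0,s_0\}$ and apply (a) to $z-r_0-c_0$ in the rows. For at least $n/2$ of the resulting pairs $(r',r)$ there is an edge $\{r',c,s_0\}$, and then $(r,c)$ is as required.
\end{proof}

By (a), we have $|\Gamma(H)|\leq2n$. Also, if $H'\subseteq H$ are both dense, then the natural map $\Gamma(H')\to\Gamma(H)$ is onto, since one of the pairs in (a) lies in $H'$.

\begin{lemma}[Few generators]\label{lem:generators}
Let $H$ be dense. There are vectors $t_v$ $(v\in V(H))$ and $g_1,\dots,g_k$, each a signed sum of $O(\log n)$ edges, with $k=O(\log^2n)$, such that every $z\in\Lambda(H)$ can be written as
\[
z=\sum_vz_vt_v+\sum_{i=1}^kc_ig_i,\qquad c_i\in\Z,\quad |c_i|\leq\|z\|.
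\]
\end{lemma}

\begin{proof}
Say that a pair of symbols $(s,s')$ sends a row $r$ to a row $r'$ if $\{r,c,s\}$ and $\{r',c,s'\}$ are edges for some $c$. This is a partial injection, and $\|r'-(r+s-s')\|\leq2$. For any $r$ and $r'$ there are at least $0.8n$ such pairs. So a random pair sends, in expectation, $\Omega(|X||X^c|/n)$ rows of a set $X$ into its complement $X^c$. Starting from one row, we can therefore reach all rows in $O(\log n)$ rounds, using one pair of symbols in each round.

Do the same for the other two parts, and let $B$ consist of the three starting vertices and all the pairs used. Then $|B|=O(\log n)$, and each $v$ has a signed sum $t_v$ of $O(\log n)$ edges with $v-t_v\in\Z^B$.

For an edge $e$, the vector $g_e=e-\sum_{v\in e}t_v$ lies in $\Z^B$ and has $|g_e|=O(\log n)$. Take a maximal family $g_1,\dots,g_k$ of these vectors with distinct subset sums. Then $2^k\leq O(k\log n)^{|B|}$, so $k=O(\log^2n)$. By maximality, every $g_e$ is a combination of $g_1,\dots,g_k$ with coefficients in $\{0,\pm1\}$. Finally, $z-\sum_vz_vt_v$ is a signed sum of $\|z\|$ vectors $g_e$.
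\end{proof}

\section{The construction}

Let $H$ be dense. An \emph{absorber} for a set $Z$ is a set $Q$, disjoint from $Z$, such that $H[Q]$ and $H[Q\cup Z]$ both have perfect matchings. We construct one set which is an absorber for every small $Z$ that is a short signed sum of typical edges.

A \emph{step} consists of an edge $e=\{r,c,s\}$, called its \emph{centre}, and three further edges
\[
\{r,c_1,s_1\},\qquad\{r_2,c,s_2\},\qquad\{r_3,c_3,s\},
\]
where the nine vertices are distinct. Its \emph{ends} are the triples $x=\{r_3,c_1,s_2\}$ and $x'=\{r_2,c_3,s_1\}$. The centre is an absorber for $x\cup x'$. Put $k=\lceil\log_2(3n^3)\rceil$. Call the step \emph{robust} if, for every set $F$ of at most $n^{0.98}$ vertices, $x\cup x'$ has an absorber of size at most $12k$ that avoids $F$.

The proof of the next lemma adapts Janzer's count of degenerate closed walks~\cite{Janzer}.

\begin{lemma}\label{lem:robust}
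All but $O(n^{4.99}\log^2n)$ steps are robust.
\end{lemma}

\begin{proof}
Form a bipartite multigraph on two copies of the set of row--column--symbol triples, in which each non-robust step $g$ joins its first end to its second. It has at most $3n^3$ vertices. Let $d$ be its average degree. For each $g$, let $F_g$ consist of the nine vertices of $g$ and a set witnessing that $g$ is not robust.

A step at a given end is determined by its centre, so all degrees are at most $n^2$. Moreover, a vertex of the other end determines a vertex of the centre. So for any set $F$, at most $2n|F|$ steps at a given end have their centre or their other end meeting $F$.

Consider a closed walk of length $2k$. We claim that for some step $g$ of the walk, $F_g$ meets the centre of a step in another position, or a triple in a position other than the two ends of $g$. Otherwise all the triples and centres are disjoint. Delete one step $g$, with ends $x,x'$, and let $Q$ be the union of the centres and inner triples of the remaining odd path. Using the three outer edges of each even step and the centre of each odd step gives a perfect matching of $Q$. The opposite choice gives one of $Q\cup x\cup x'$. Since $Q$ avoids $F_g$, this is a contradiction.

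Hence, after a rotation or reflection, every closed walk $x_0x_1\cdots x_{2k}$ is \emph{special}: $x_0$ or the centre of the first step meets $F_g$ for one of the next $k$ steps $g$. Given those $k$ steps, there are at most $m=2nk(n^{0.98}+9)$ possibilities for the first.

Let $\tau_j$ count the closed walks of length $2j$, and let $w_j(x,y)$ count the walks of length $j$ from $x$ to $y$. Put $R=8km$. The special walks with $w_{k-1}(x_0,x_{k+1})\leq w_k(x_1,x_{k+1})/R$ number at most
\[
\sum_{x_1,x_{k+1}}\frac mR\,w_k(x_1,x_{k+1})^2=\frac{\tau_k}{8k}.
\]
The other special walks number at most
\[
\sum_{x_0,x_{k+1}}n^2R\,w_{k-1}(x_0,x_{k+1})^2=n^2R\,\tau_{k-1}.
\]
There are $4k$ rotations and reflections, so $\tau_k\leq8kn^2R\,\tau_{k-1}$.

On the other hand, $\tau_j$ is the sum of the $2j$th powers of the eigenvalues. So $\tau_k\geq d^{2k}$, and H\"older's inequality gives $\tau_{k-1}\leq(3n^3)^{1/k}\tau_k^{1-1/k}\leq2\tau_k/d^2$ if $d>0$. Therefore $d^2\leq16kn^2R=O(n^{3.98}\log^3n)$, as required.
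\end{proof}

We use the following result of Montgomery~\cite[Lemma~10.7]{MontgomeryTrees}. It is stated there for large $m$, and for bounded $m$ a complete bipartite graph suffices.

\begin{lemma}\label{lem:template}
For every $m\geq1$ there is a bipartite graph of maximum degree $O(1)$, with classes $X$ and $X_1\sqcup X_2$, where $|X|=3m$ and $|X_1|=|X_2|=2m$, such that $X$ has a perfect matching to $X_1\cup X'$ for every $m$-subset $X'$ of $X_2$.
\end{lemma}

\begin{lemma}[The absorber]\label{lem:absorber}
Let $H$ be dense with $\df(H)\leq n^{0.998}$. There is a dense $H'\subseteq H$ with $\df(H')\leq\df(H)+n^{0.991}$ and the following property, where norms are taken in $H'$. For every set $F$ with $|F|\leq n^{0.975}$, there is a set $U\subseteq V(H)\setminus F$ with $|U|\leq n^{0.975}$ which is an absorber in $H$ for every $Z\subseteq V(H')\setminus U$ satisfying
\[
|Z|\leq n^{0.91},\qquad\|Z\|\leq n^{0.97}.
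\]
\end{lemma}

\begin{proof}
Delete every edge that is the centre of more than $n^3/\log n$ non-robust steps. By Lemma~\ref{lem:robust} there are $O(n^{1.99}\log^3n)$ such edges. Prune to obtain $H'$.

Choose each vertex of $V(H')\setminus F$ with probability $n^{-0.04}$. Cover the chosen vertices greedily by a matching of $H'$ avoiding $F$, and let $Y$ be its vertex set. By Chernoff's inequality we may assume that $|Y|=O(n^{0.96})$, and that every vertex of $H'$ lies in at least $n^{0.92}/2$ edges of $H'$ whose other two vertices are in $Y$.

Any $Z$ as in the statement, disjoint from $Y$, can be covered greedily by such edges. The uncovered part $Y'$ of $Y$ then satisfies
\[
\|Y'\|\leq\|Y\|+\|Z\|+|Z|\leq2n^{0.97}.
\]
Apply Lemma~\ref{lem:generators} to $H'$. Let $\cE$ be the multiset consisting of the edges of $t_v$ for each $v\in Y$, and $\lceil2n^{0.97}\rceil$ copies of the edges of each $g_i$. Then $|\cE|=O(n^{0.97}\log^3n)$, and every possible $Y'$ has the form
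\begin{equation}\label{eq:signed}
Y'=\sum_{e\in\cE}c_e\,e,\qquad c_e\in\{0,\pm1\}.
\end{equation}

We now build a structure that turns~\eqref{eq:signed} into a matching. For each member $e$ of $\cE$, create two \emph{compulsory} and two \emph{optional} tokens. Suppose that $v$ lies in $m_v\geq1$ members of $\cE$. Take the graph of Lemma~\ref{lem:template} with $m=m_v$, letting $X_1$ and $X_2$ be the compulsory and optional tokens of these members. To each element of $X$ we assign a \emph{port} of $v$, meaning a pair of vertices which forms an edge of $H$ with $v$. A \emph{connection} is a token of some $e$, together with one adjacent port in the graph of each of the three vertices of $e$.

Choose the ports independently and uniformly among those avoiding $F$, $Y$ and the edges of $\cE$. There are at least $0.9n$ choices for each. Two ports intersect with probability $O(1/n)$. The ports of a connection form a non-robust step with centre $e$ with probability $O(1/\log n)$. Each port is involved in $o(n)$ events of the first kind and $O(1)$ of the second, and these have total probability $o(1)$. By the Lov\'asz local lemma we may assume that the ports are disjoint and that every connection gives a robust step.

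Greedily choose for each connection an absorber of size $O(\log n)$ for the union of its three ports, disjoint from $F$, $Y$, all ports and all earlier absorbers. Let $U$ be the union of $Y$, the ports and these absorbers. Then $|U|=O(n^{0.97}\log^4n)$.

Given $Z$, cover it as above and consider~\eqref{eq:signed}. For each $e\in\cE$, activate both compulsory tokens and $1-c_e$ optional ones. The number of active optional tokens in the graph of $v$ is $m_v$ if $v\notin Y'$, and $m_v-1$ if $v\in Y'$. In the first case, match the ports of $v$ to the active tokens. In the second, do the same with one inactive token added, and cover the port of that token by its edge through $v$.

Each active token now has three ports, which we cover together with the absorber of that connection. The other absorbers have perfect matchings of their own. This gives a perfect matching of $U\cup Z$, and the case $Z=\emptyset$ gives one of $U$.
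\end{proof}

\section{The dichotomy}

The group $\Gamma(H)$ may grow when we delete vertices or edges. To prevent this we make an extremal choice. For $1\leq q\leq4n$ put
\[
b(q)=n^{0.995}(1+\log_2q)\prod_{i\geq1}\left(1+\frac{q\log^4n}{2^in}\right).
\]
This function is increasing, and it is at most $n^{0.995+o(1)}$, since the product is $\exp(O((\log\log n)^2))$. Among the dense $H$ with $\df(H)\leq b(|\Gamma(H)|)$, of which $G$ is one, fix one with $|\Gamma(H)|$ as large as possible. From now on,
\[
\Gamma=\Gamma(H),\qquad q=|\Gamma|,\qquad b=b(q),\qquad\theta=b(2q)-b(q).
\]
The definition of $b(q)$ gives
\begin{equation}\label{eq:theta}
n^{0.995}+\frac{bq}{n}\log^4n\leq\theta\leq n^{0.995+o(1)}.
\end{equation}
If $H'\subseteq H$ is dense and $\df(H')\leq b+\theta$, then the surjection $\Gamma(H')\to\Gamma$ is an isomorphism. Otherwise $|\Gamma(H')|\geq2q$, contrary to the choice of $H$.

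Call the vertices of $H$ \emph{regular}. The remaining $O(b)$ lines and heavy symbols are \emph{irregular}. Light symbols are neither. Fix an edge of $H$, and for regular $v$ let $\phi(v)\in\Gamma$ be the class of $v-v_0$, where $v_0$ is the vertex of this edge in the part of $v$. The class of a balanced set $W$ is then $\phi(W)=\sum_{v\in W}\phi(v)$. In particular, edges of $H$ have sum zero.

We call the elements of $\Gamma$ \emph{labels}. A cell $e=\{r,c,s\}$ of $A$ is \emph{central} if $r$ and $c$ are regular, and its label is then
\[
\lambda(e)=-\phi(r)-\phi(c).
\]

\begin{lemma}[Equidistribution]\label{lem:equi}
If $N(a)$ counts the regular vertices $v$ of a given part with $\phi(v)=a$, then $\sum_{a}|N(a)-n/q|=O(b)$. Moreover, each label belongs to at least $n-O(b)$ central cells lying in distinct rows and columns.
\end{lemma}

\begin{proof}
Write $N_R,N_C,N_S$ for the three functions. All but $n/10$ regular rows have degree $n-O(b)$ in $H$. For such a row $r$,
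\[
\sum_a|N_S(a)-N_C(-\phi(r)-a)|=O(b).
\]
By Lemma~\ref{lem:reduce}(a), every $g\in\Gamma$ equals $\phi(r')-\phi(r)$ for two such rows. Hence $\sum_a|N_S(a)-N_S(a+g)|=O(b)$, and averaging over $g$ proves the first claim for $N_S$. The other parts are treated in the same way. Consequently $\sum_g\min\{N_R(g),N_C(-a-g)\}\geq n-O(b)$ for every $a$, which gives the second claim.
\end{proof}

Any matching with $o(n)$ cells can be extended greedily, by $O(b)$ cells, so as to cover all irregular vertices. We give each irregular line a cell whose other line is regular, and each irregular symbol a central cell. The new cells can avoid any prescribed set of $o(n)$ regular vertices, and the surplus does not decrease. If $M$ covers all irregular vertices, then the uncovered regular vertices consist of $n-|M|$ rows, $n-|M|$ columns and $n-|M|+\sigma(M)$ symbols.

We now reach the dichotomy. Either small zero-sum sets are short sums of edges, and the absorber applies to all of them, or some difference of two vertices requires a long sum. In the second case a few random cells give enough freedom to find many transversals directly.

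\begin{lemma}[Zero-sum sets]\label{lem:zerosum}
For every set $D$ of at most $\theta/2$ vertices there is a set $U(D)$ of at most $2n^{0.975}$ regular vertices, disjoint from $D$, with the following property. Suppose that $W\subseteq V(H)$ is balanced and
\[
|V(H)\setminus W|=O(n^{0.999}),\qquad|U(D)\setminus W|\leq1,\qquad\phi(W)=0.
\]
Then $H[W]$ has many perfect matchings.
\end{lemma}

\begin{proof}
Delete $D$ from $H$, prune, and apply Lemma~\ref{lem:absorber} to obtain $H'$. Since $\df(H')\leq b+\theta$, the map $\Gamma(H')\to\Gamma$ is an isomorphism. All norms in this proof are taken in $H'$.

\smallskip
\emph{Case 1: every difference $w'-w$ of two vertices that lies in $\Lambda(H')$ has norm at most $n^{0.96}$.}
Let $U(D)$ be the union of two disjoint absorbers given by Lemma~\ref{lem:absorber}. One of them, say $U$, is contained in $W$. By Lemma~\ref{lem:almost}, $H[W\setminus U]$ has many matchings whose uncovered set $Z$ lies in $V(H')$ and has size $O(n^{0.9})$. Such a set $Z$ is balanced and has $\phi(Z)=0$, so $Z\in\Lambda(H')$. By Lemma~\ref{lem:reduce}(a), $\|Z\|\leq n^{0.96}+O(n^{0.9})$. Thus $U$ is an absorber for $Z$, as required.

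\smallskip
\emph{Case 2: some $z=w'-w\in\Lambda(H')$ has $\|z\|>n^{0.96}$.}
We show that this is impossible. By Lemma~\ref{lem:generators}, $z=\sum c_ee$, where the sum has $k=O(\log^3n)$ distinct edges. For $0\leq t\leq1$ put $z_t=\sum\lfloor tc_e\rfloor e$. Then $|z_t|\leq3k+2$, and $\|z_t\|$ moves from $0$ to more than $n^{0.96}$ in jumps of at most $k$.

Let $r$ and $c$ be a row and a column of $H'$. For each $t$, Lemma~\ref{lem:reduce}(b) applied to $r+c+z_t$ gives $n/2$ pairs $(r',c')$ with $\|r+c-r'-c'\|=\|z_t\|+O(k)$. Varying $t$, we obtain at least $n^{1.95}$ pairs with
\begin{equation}\label{eq:close}
\|r+c-r'-c'\|\leq n^{0.96}.
\end{equation}
Choose $\lceil n^{0.06}\rceil$ random cells of $A$ with row and column in $H'$. With probability $1-o(1)$ they form a matching $M_1$ which contains, for every $(r,c)$, a cell $(r',c')$ satisfying~\eqref{eq:close}. Let $U$ be an absorber from Lemma~\ref{lem:absorber} avoiding $M_1$.

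Add to $M_1$ the cells of $M_0$ whose symbols it does not use, and extend the result to a matching $M$ that covers all irregular vertices and avoids $U$. Then $\sigma(M)\geq1$. From the uncovered regular vertices remove $U$ and $\sigma(M)$ further symbols, including some $s\in V(H')$. The remaining set is balanced. By Lemma~\ref{lem:almost} it has many matchings whose uncovered set $Z$ lies in $V(H')$ and has size $O(n^{0.9})$.

For each such $Z$, Lemma~\ref{lem:reduce}(b) gives $r,c$ with $\|Z+s+r+c\|=O(n^{0.9})$. Delete from $M$ a cell $(r',c')$ of $M_1$ satisfying~\eqref{eq:close}. Then $U$ is an absorber for $Z\cup\{s,r',c'\}$. This gives many transversals of $A$, a contradiction.
\end{proof}

\section{Omitted symbols}

For a matching $M$, let $y(M)$ be the sum of $\phi$ over the regular vertices that $M$ does not cover. A symbol $s$ \emph{holds} the label $a$ in $M$ if either
\begin{itemize}
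\item $s$ is regular, $s$ is not covered by $M$, and $\phi(s)=a$; or
\item $M$ contains a central cell with symbol $s$ and label $a$.
\end{itemize}
A symbol holds at most one label. Call $M$ \emph{admissible} if it has at most $n^{0.996}$ cells, covers all irregular vertices, and avoids one of the sets $U=U(D)$.

\begin{lemma}\label{lem:omit}
Let $M$ be admissible, avoiding $U=U(D)$. Then $\sigma(M)\leq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sigma(M)=1$, then $y(M)$ is not held in $M$.
\item If $\sigma(M)=2$, then $2\Gamma=0$, $y(M)=0$ and $q\geq(1-o(1))n$, and no two symbols outside $U$ hold the same label.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma(M)$ distinct symbols, at most one of them in $U$, hold labels with sum $y(M)$. Let $W$ be the set of uncovered regular vertices. For a holder of the first kind, remove it from $W$. For a holder of the second kind, delete its cell from $M$ and add the row and column of that cell to $W$. Either operation subtracts the label from $\phi(W)$. Afterwards $W$ is balanced and has sum zero, so Lemma~\ref{lem:zerosum} gives many transversals. Hence there are no such symbols. This proves (a).

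By Lemma~\ref{lem:equi}, the labels of the uncovered regular symbols outside $U$ are uniformly distributed, up to $o(1)$ in total variation. In particular, these symbols hold all but $o(q)$ labels.

Suppose that $\sigma(M)\geq3$, and choose $\sigma(M)-3$ of these symbols arbitrarily. Choose three more labels uniformly, subject to the total being $y(M)$, and choose a holder of each independently and uniformly from the rest of these symbols, if there is one. The three choices are pairwise independent, and each is within $o(1)$ of a uniformly random regular symbol. So with probability $1-o(1)$ they exist and are distinct, a contradiction.

Finally, let $\sigma(M)=2$. For all but $o(q)$ labels $a$, both $a$ and $y(M)-a$ are held outside $U$, which forces $2a=y(M)$. The solutions of this equation form a coset of a subgroup, so they form all of $\Gamma$. Thus $2\Gamma=0$ and $y(M)=0$. Two holders of one label now have the required sum, so the labels held outside $U$ are distinct. Hence $q\geq(1-o(1))n$.
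\end{proof}

A \emph{start} is a matching $P$ with $\sigma(P)\geq1$ and at most $\theta/100$ cells. By~\eqref{eq:theta}, $M_0$ is a start. A central cell is \emph{free} for $P$ if it avoids the lines of $P$. To \emph{insert} a free cell, we add it to $P$ and delete the cell of $P$ with the same symbol, if there is one. This never decreases the surplus.

A free cell $f$ is a \emph{flip} if its symbol holds a label $a\neq\lambda(f)$ in $P$. We call $a$ its \emph{old label} and $\lambda(f)-a\neq0$ its \emph{shift}. Inserting a flip adds its shift to $y$. It changes neither the surplus nor the set of covered irregular vertices.

When we cover an irregular line, we might use the very symbol that we need to omit. The next lemma provides a substitute. A cell through a non-regular vertex is \emph{plain} if its other two vertices are regular. Its \emph{value} is the sum of $\phi$ over these two vertices.

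\begin{lemma}\label{lem:pairs}
Let $P$ be a start, and let $v$ be an irregular line not covered by $P$. Then $v$ contains at least $n/10$ disjoint pairs of plain cells in which the two cells have equal values.
\end{lemma}

\begin{proof}
We may assume that $v$ is a row. Call a matching $M$ \emph{ready} if $\sigma(M)\geq1$, it has fewer than $n^{0.996}/2$ cells, it avoids some $U(D)$, and it covers every irregular vertex other than $v$ but not $v$ itself. A matching with positive surplus and at most $\theta/10$ cells which misses $v$ extends to a ready one, taking $D$ to contain its vertices. Let $M\supseteq P$ be ready. All but $o(n)$ cells of $v$ extend $M$ to an admissible matching.

Suppose that $v$ has at least $n/10$ light cells. Adding one gives surplus at least $2$. By Lemma~\ref{lem:omit}, $q\geq(1-o(1))n$ and at least $n/11$ columns $c$ have $\phi(c)=y(M)$. This contradicts Lemma~\ref{lem:equi}.

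So $v$ has at least $0.89n$ plain cells. If the lemma fails, it has a set $\cC$ of at least $0.69n$ plain cells with distinct values. These give different values of $y$, so by Lemma~\ref{lem:omit} every ready matching has surplus $1$.

Let $\{v,c,s\}\in\cC$ have value $\delta$. With $o(n)$ exceptions, the label $y(M)-\delta$ is held in $M$, by Lemma~\ref{lem:equi}, and is no longer held when the cell is added, by Lemma~\ref{lem:omit}(a). Then $s$ is its only holder in $M$, and
\[
y(M)=\delta+\phi(s).
\]
The right-hand side does not depend on $M$. Since the argument applies to any ready matching, all ready matchings have the same value of $y$.

By Lemma~\ref{lem:equi}, for all but $o(n)$ of these cells there is a regular row $r$, not covered by $M$, with $\phi(r)=-\delta$. The cell $(r,c)$ is free for $M$ and has label $\phi(s)$. Its symbol is different from $s$, and so does not hold this label in $M$. We obtain at least $n/2$ such cells, and their labels are distinct.

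If two of them have the same symbol, insert one into $P$, and the other becomes a flip. Otherwise one of them has a symbol which is neither irregular nor covered by $M$. If this symbol is light, inserting the cell into $P$ and extending gives a ready matching of surplus at least $2$, which is impossible. If it is regular, the cell is a flip for $P$.

In either remaining case we have a matching with a flip. Put both in $D$, and extend the matching to a ready one with new cells avoiding the flip. Inserting the flip gives a ready matching with a different value of $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flips}
Let $P$ be a start, and let $f_1,\dots,f_t$ be disjoint flips with shifts $d_1,\dots,d_t$, where $0\leq t\leq\theta/100$. For $I\subseteq[t]$, let $P_I$ be obtained by inserting the flips in $I$, and put $d_I=\sum_{i\in I}d_i$. If $t\geq1$ or $\sigma(P)=1$, then there is $y\in\Gamma$ such that, for every $I$, the label $y+d_I$ is not held in $P_I$.
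\end{lemma}

\begin{proof}
Let $D$ consist of the vertices of $P$ and of the flips. For each irregular line not covered by $P$, choose a pair from Lemma~\ref{lem:pairs}. For each irregular symbol not covered by $P$, choose a central cell. Do this greedily, so that the regular vertices used are distinct and lie outside $D\cup U(D)$.

Let $Q$ consist of these central cells and one cell from each pair. Then $P_I\cup Q$ is admissible, has surplus $\sigma(P)$, and satisfies $y(P_I\cup Q)=y+d_I$, where $y$ depends on neither $I$ nor the choice of $Q$. If $t\geq1$, these values are not all zero, so $\sigma(P)=1$ by Lemma~\ref{lem:omit}.

If a symbol held $y+d_I$ in $P_I$, we could choose $Q$ to avoid it. This would contradict Lemma~\ref{lem:omit}(a).
\end{proof}

\begin{lemma}[Holding every label]\label{lem:cover}
There is a start with $o(\theta)$ cells in which every label is held.
\end{lemma}

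\begin{proof}
Put $L=\lceil\log^3n\rceil$ and $\eta=n^{-0.004}$. By Lemma~\ref{lem:equi}, the number of labels not held in $M_0$ is $z_0=O(bq/n)$. So $Lz_0=o(\theta)$ by~\eqref{eq:theta}. The same lemma shows that, even if $O(\theta)$ lines are forbidden, every label has at least $(1-\eta)n$ central cells.

Let $P$ be a start with $o(\theta)$ cells whose set $Z$ of unheld labels has size $z$, where $1\leq z\leq z_0$. It suffices to show that at most $3L$ insertions decrease $z$. Suppose that they do not.

\smallskip
\emph{There are $Lz$ disjoint flips.}
A \emph{chain} is a sequence of disjoint free cells $e_1,\dots,e_j$ such that $\lambda(e_1)$ is not held and, for $i<j$, the symbol of $e_i$ is the only holder of $\lambda(e_{i+1})$. It is \emph{augmenting} if the symbol of $e_j$ is not the only holder of any label. Inserting an augmenting chain gains the label $\lambda(e_1)$ and loses none. So no chain of length at most $3L$ is augmenting.

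Let $Y=Z$, and give its labels depth $0$. Repeatedly select a free cell, disjoint from those selected earlier, whose label lies in $Y$ and has the least possible depth $i$. This cell ends a chain of length $i+1$. As long as $i<3L$, its symbol is the only holder of some label, which is not yet in $Y$. Add that label to $Y$ with depth $i+1$. Every selected cell is a flip. Stop when $Lz$ cells have been selected.

Let $Y_i$ be the set of labels of depth at most $i$. If the cells with labels in $Y_i$ are exhausted before we stop, then the $|Y_{i+1}|-z$ symbols selected so far occupy at least $(1-\eta)n|Y_i|$ cells. Since $\eta L=o(1)$, this gives $|Y_{i+1}|\geq|Y_i|+z/2$. Hence we obtain $Lz$ disjoint flips before the depth reaches $3L$. Their old labels $a_i$ are distinct. By Lemma~\ref{lem:flips}, there is $y$ such that
\begin{equation}\label{eq:trap}
y+d_I\in Z\cup\{a_i:i\in I\}\qquad\text{for all }I.
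\end{equation}

\smallskip
\emph{Most of the flips have few subset sums.}
Let $J=\{i:y+d_i=a_i\}$. For distinct $i,j\in J$, the label $y+d_i+d_j=a_i+d_j=a_j+d_i$ differs from $a_i$ and $a_j$, so it lies in $Z$. Fixing $i$ and varying $j$ gives $|J|\leq z+1$. All shifts outside $J$ lie in $Z-y$. Discard $J$, and set aside one flip for each of these at most $z$ shifts. A family $\cF$ of at least $(L-3)z$ flips remains.

We claim that $y+d_I\in Z$ for every $I\subseteq\cF$. Otherwise $y+d_I=a_i$ for some $i\in I$. Replacing $i$ by the flip set aside with the same shift then contradicts~\eqref{eq:trap}. So the shifts in $\cF$ have at most $z$ subset sums.

\smallskip
\emph{The subset sums contain a subgroup.}
Put $m=\lceil z\log^{3/2}n\rceil$. As long as deleting at most $2m$ flips from $\cF$ makes the subgroup generated by its shifts smaller, delete them. This happens at most $\log_2(2n)$ times, so $\cF$ remains nonempty. The final subgroup $K$ is therefore nontrivial.

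After any further $m$ flips are deleted, the subset sums of the rest still cover $K$. To see this, begin with $X=\{0\}$, and replace $X$ by $X\cup(X+d_i)$ for an unused flip $i$ as long as this enlarges $X$. Since $|X|\leq z$, fewer than $z\leq m$ flips are used. The unused shifts generate $K$ and leave $X$ invariant, so $K\subseteq X$.

\smallskip
\emph{Every coset of $K$ can be held.}
Say that a symbol holds a coset if it holds a label in it. Define chains as before, with cosets of $K$ in place of labels, using only cells that avoid the lines of the flips in $\cF$. We claim that every unheld coset begins an augmenting chain of length $O(\log n)$.

Let $Y_i$ now consist of this coset, and of all cosets whose only holder is the last symbol of a chain of length at most $i$ from it. Fix such a chain for each coset in $Y_i$, with the empty chain for the first. Since $|K|\geq2$, each of these cosets has at least $2(1-\eta)n$ permitted cells avoiding the lines of its chain. Altogether these cells carry at least $1.9|Y_i|$ symbols. Each such symbol either occurs in the corresponding chain or extends it. If no chain of length at most $i+1$ is augmenting, each is therefore the only holder of a coset in $Y_{i+1}$. Then $|Y_{i+1}|\geq1.9|Y_i|$, which proves the claim.

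At most $z$ cosets are unheld. Applying the claim repeatedly, we reach after $O(z\log n)<m$ insertions a start $P'$ in which every coset is held. Delete from $\cF$ the flips whose symbols were inserted. The others are flips for $P'$ with the same shifts, and Lemma~\ref{lem:flips} gives a label $y'$ for them. Some symbol $s$ holds a label $a\in y'+K$ in $P'$. Delete also the flip with symbol $s$, if there is one. At most $m$ flips have been deleted, so some set $I$ of the remaining flips has $y'+d_I=a$. But $s$ still holds $a$ in $P'_I$, contradicting Lemma~\ref{lem:flips}.
\end{proof}

\section{The exceptional arrays}

Let $P$ be the start given by Lemma~\ref{lem:cover}. Since every label is held, Lemma~\ref{lem:flips} with $I=\emptyset$ shows that $P$ has no flips and that $\sigma(P)\geq2$. Extending $P$ to an admissible matching and applying Lemma~\ref{lem:omit}, we get
\[
\sigma(P)=2,\qquad 2\Gamma=0.
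\]
Moreover, no label has two holders in a start of surplus at least $2$, since we could put both in $D$ and avoid them in the extension. Thus $P$ has exactly $q$ holders, one for each label.

Every free cell carries the holder of its label. Indeed, its symbol cannot hold a different label, as there are no flips. If it held no label, inserting the cell would create a second holder. It follows that every heavy symbol is a holder, and by Lemma~\ref{lem:equi} every holder occupies $(1-o(1))n$ central cells with its own label.

The symbol of every light cell of $P$ is also a holder. Otherwise, deleting that cell would give a start of surplus $1$ in which every label is held, contrary to Lemma~\ref{lem:flips}. So the holders are exactly the heavy symbols and the light symbols of $P$, and
\[
q=n+\sigma(P)=n+2.
\]
The array has no other symbol. A cell with such a symbol, together with greedily chosen cells for the light holders, would be a start of surplus $3$. This start would extend to an admissible matching, contrary to Lemma~\ref{lem:omit}. Assigning to each symbol the label it holds therefore extends $\phi$ to a bijection from the symbols to $\Gamma$.

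Let $X$ be the set of all non-regular vertices, so that $|X|=O(b)$. Every vertex of $X$ lies in $(1-o(1))n$ plain cells. Since $q>n$, we have $b=o(\theta)$ by~\eqref{eq:theta}. Hence any matching $M$ with $O(b)$ cells that covers $X$ is admissible, taking $D$ to be its vertex set. It has surplus $2$, and so
\begin{equation}\label{eq:zero}
y(M)=0.
\end{equation}

Any two plain cells of an irregular line $v$ can be completed to such a matching by the same set of plain cells. By~\eqref{eq:zero} they have the same value. Define $\phi(v)$ to be the negative of this value. Now $\phi$ is defined on the set $V$ of all vertices, every vertex of $X$ lies in $(1-o(1))n$ plain cells of sum zero, and~\eqref{eq:zero} reads
\[
\sum_{e\in M}\phi(e)=\phi(V).
\]
Covering $X$ by plain cells of sum zero gives $\phi(V)=0$. Starting with an arbitrary cell $e$, and covering the rest of $X$ in the same way, then gives $\phi(e)=0$.

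Thus $\phi(s)=\phi(r)+\phi(c)$ for every cell $\{r,c,s\}$. Since $A$ is Latin, $\phi$ is injective on the rows and on the columns. So $A$ is the addition table of $\Gamma\cong\Z_2^k$ with two rows $a_1,a_2$ and two columns $b_1,b_2$ deleted. The elements of $\Gamma$ have sum zero, so $\phi(V)=0$ says that $a_1+a_2=b_1+b_2$. Hence $A$ is exceptional, a contradiction. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
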